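# Persisting polarisation and long-time decay in the spin-1/2 Richardson-Gaudin central spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much polarisation a spin-1/2 retains when it is coupled to a large unpolarised spin bath. For any distribution of couplings and any magnetic field, the persisting fraction has a thermodynamic limit, which we compute exactly. It is the mean parity of the number of zeros of a Gaussian spectral function enclosed by two Brownian excursions.

For the couplings $A_j=e^{-xj/N}$ of a two-dimensional Gaussian quantum dot at zero field, we prove that the persisting fraction is $x^{-\gamma+o(1)}$, with $\gamma=(\sqrt{17}-1)/4\approx0.781$. In an unlimited bath, the time-averaged polarisation decays as $(\ln t)^{-\gamma+o(1)}$, which rules out the commonly quoted $1/\ln t$ law. The proofs use a quadratic operator relation and never require the eigenstates.

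## 1. Introduction

Since Gaudin [1], it has been known that the Hamiltonian of a central spin coupled to a bath is one of the conserved charges of a rational Richardson-Gaudin (RG) model. Dimo and Faribault [2] showed that the charges of spin-1/2 RG models in a field obey quadratic relations, which give the spectrum without a Bethe ansatz. They asked whether the eigenvalues also suffice to recover the eigenstates, and determinant formulas for the projectors followed at finite size [3]. A main use of such eigenvalue-based methods has been the numerical study of decoherence in quantum dots [4].

Two basic questions on this decoherence have lacked an exact answer. The first is how much polarisation survives at infinite times. A frozen bath gives the plateau $1/3$ at zero field [5], but the bath is not frozen. To our knowledge, the rigorous results for inhomogeneous couplings are lower bounds [6, 7] based on Mazur's inequality [8]. For $A_j=e^{-xj/N}$, their numerical extrapolation suggested a fraction of order $(\ln x)/x$ [7].

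The second question is the law of decay in a bath containing arbitrarily weak couplings. Semiclassical arguments and simulations point to $1/\ln t$ [9, 10, 11], and this law was argued to be insensitive to integrability [11].

We answer both questions for the quantum model. Theorem 1 gives the persisting fraction exactly, and shows that the polarisation of a typical eigenstate is an explicit function of its eigenvalues. Theorem 2 gives matching upper and lower bounds for the decay. The exponent is $(\sqrt{17}-1)/4$ rather than $1$, and the extra protection comes from the higher conserved charges.

Some ingredients have well-known ancestors. The slow classical motion of the bath appears in [9, 11], and the spectral curve of the classical model in [12]. The harmonic function of section 3 is an analogue of the Lyapunov exponent of Johnson and Moser [13], and of the normalised quasi-momentum used in averaging over finite-gap tori [14]. The scale-by-scale picture of section 5 resembles the bending flows of polygons [15].

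Section 2 defines the model and its Gaussian limit. Section 3 shows that stationarity forces a certain function to be harmonic on the spectral curve. Section 4 deduces the persisting fraction, and section 5 proves the decay law. Section 6 compares the results with known cases.

## 2. The model and its conserved charges

We consider

$$H=B\sigma_0^z+\sum_{j=1}^N A_j\,\vec\sigma_0\cdot\vec\sigma_j,\qquad 0<A_*\le A_j\le 1, \tag{1}$$

with $A_*$ fixed. As $N\to\infty$, the distribution of the $A_j$ converges weakly to a probability measure $\mu$, and $B/\sqrt N\to b\ge0$. The trace is normalised by $\operatorname{tr}1=1$, and $\|\cdot\|_p$ denotes the associated norms.

If the central spin starts up and the bath is unpolarised, the polarisation at time $t$ is $C_N(t)=\operatorname{tr}\sigma_0^z(t)\sigma_0^z$. We study its average

$$\bar C_N(T)=\frac1T\int_{-T}^{T}\Big(1-\frac{|t|}{T}\Big)C_N(t)\,dt ,$$

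where $T=\infty$ means the limit $T\to\infty$ at fixed $N$.

With $\epsilon_0=0$ and $\epsilon_j=-1/A_j$, the commuting charges are

$$R_i=B\sigma_i^z+\sum_{k\ne i}\frac{\vec\sigma_i\cdot\vec\sigma_k}{\epsilon_i-\epsilon_k},\qquad H=R_0 .$$

Let $\mathbf z$ be the unit vector along the field. For $\varphi\in C[A_*,1]$ put

$$\hat\xi(\varphi)=N^{-1/2}\sum_{j\ge1}\varphi(A_j)\vec\sigma_j,\qquad \hat h=N^{-1/2}B\,\mathbf z+\hat\xi(A),$$

where $A$ stands for the identity function. Then $H=\sqrt N\,\vec\sigma_0\cdot\hat h$, and the Pauli algebra gives

$$H^2=N\hat h^2-2\sqrt N\,\vec\sigma_0\cdot\hat\xi(A^2),\qquad H\sigma_0^z+\sigma_0^zH=2\sqrt N\,\hat h^z. \tag{2}$$

The first identity is the quadratic relation $R_0^2=2\sum_jA_jR_j+\text{const}$ of [2], written out.

### 2.1 The Gaussian limit

Let $\xi(\varphi)$ be centred Gaussian vectors with $\mathbb E\,\xi^\alpha(\varphi)\xi^\beta(\varphi')=\delta_{\alpha\beta}\int\varphi\varphi'\,d\mu$. A *polynomial* $F$ means a real polynomial in finitely many of their components, and $\hat F$ is obtained by substituting $\hat\xi$ for $\xi$.

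When $\operatorname{tr}\hat F$ is expanded over the sites, only pairings survive the limit, so $\operatorname{tr}\hat F\to\mathbb EF$ [16]. The ordering of the factors is immaterial, since

$$[\hat\xi^\alpha(\varphi),\hat\xi^\beta(\varphi')]=2iN^{-1/2}\epsilon_{\alpha\beta\gamma}\hat\xi^\gamma(\varphi\varphi').$$

We write $\simeq$ when a difference tends to zero in every norm $\|\cdot\|_p$ with $p<\infty$. We also use the standard fact that polynomials in variables with exponential tails are dense in the $L^p$ spaces of the $\sigma$-algebra they generate.

Define

$$h=b\mathbf z+\xi(A),\qquad S=\xi(1),\qquad L(w)=b\mathbf z+\xi\Big(\frac{wA}{w-A}\Big),\qquad \Lambda(w)=L(w)\cdot L(w). \tag{3}$$

The Lax vector $L$ is holomorphic outside $[A_*,1]$ and real on the rest of the real axis, with $L(\infty)=h$. Almost surely $h\neq0$ and $S\ne0$. We put

$$m=h/|h|,\qquad e=\mathbf z\ \text{ if } b>0,\qquad e=S/|S|\ \text{ if } b=0 .$$

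The function $\Lambda$ encodes the eigenvalues. Indeed, for $w<0$ and $u=-1/w$,

$$\frac1N\Big(B\mathbf z+\sum_{i=0}^N\frac{\vec\sigma_i}{u-\epsilon_i}\Big)^2=\frac1N\Big[B^2+\sum_{i=0}^N\Big(\frac{2R_i}{u-\epsilon_i}+\frac{3}{(u-\epsilon_i)^2}\Big)\Big]\simeq\widehat{\Lambda(w)}. \tag{4}$$

The left-hand side commutes with $H$, and by continuity it still does so when couplings coincide. The total spin component $J^z=\sum_{i\ge0}\sigma_i^z$ is also conserved, with $J^z/\sqrt N\simeq\hat S^z$. Hence every polynomial $G$ in $S^z$ and the values $\Lambda(w)$, $w<0$, has an exactly conserved representative $\hat G$.

### 2.2 The slow dynamics

Let $\mathcal D$ be the derivation defined by $\mathcal D\xi(\varphi)=h\times\xi(A\varphi)$. The quadratic relation (2) and the Leibniz rule give

$$\frac{i}{4\sqrt N}[H^2,\hat F]\simeq\widehat{\mathcal DF}. \tag{5}$$

Working with $H^2$ thus removes the fast precession of the central spin. From (3),

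$$\mathcal DL(w)=w\,h\times L(w),\qquad \mathcal D\Lambda(w)=0,\qquad \mathcal DS=b\,\mathbf z\times h. \tag{6}$$

We shall need test functions that are not polynomials. Take a closed disc in the right half-plane, centred on the real axis and containing $[A_*,1]$ in its interior. Let $\mathcal H$ be the Hardy space of its exterior, with coefficients in $\mathbb R^3$. Then $L$ is a Gaussian element of $\mathcal H$, and $\mathcal DL=h\times w(L-h)$ is a bounded quadratic vector field on $\mathcal H$.

**Lemma 1.** *Let $F$ be a $C^1$ function of finitely many $\xi^\alpha(\varphi)$, or a $C^1$ function on $\mathcal H$. Suppose that $F$ and its derivative grow at most exponentially. Then there are polynomials $F_n$ with $(1+|h|)(F_n-F)\to0$ and $\mathcal DF_n\to\mathcal DF$ in $L^2$.*

*Proof.* Plane waves are approximated by their Taylor polynomials. Fourier superposition then covers smooth functions of compact support, and truncation and mollification give the first case. In the second case, replace $F$ by $F\circ P_n$, where $P_n$ projects on the first $n$ Laurent coefficients. Each step converges by domination, since Gaussian norms have all exponential moments. ∎

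We call a real $Y\in L^2$ *stationary* if $\mathbb E[Y\mathcal DF]=0$ for all polynomials $F$, and hence for all $F$ as in Lemma 1. Taking the trace of (5) shows that the constant $1$ is stationary.

## 3. Stationarity and harmonicity

Our aim is to compute $\mathbb E[Ym]$ for stationary $Y$.

Near $w=0$ and near $w=\infty$, let $\lambda_0$ and $\lambda_\infty$ be the branches of $\sqrt\Lambda$ that are positive on the negative axis. Then $L/\lambda_0\to e$ at $0$, and $L/\lambda_\infty\to m$ at $\infty$.

Let $W$ be an independent Brownian excursion from $0$ to $\infty$ in the upper half-plane [17]. Its real part is a Brownian motion, and its imaginary part is an independent three-dimensional Bessel process. It almost surely avoids the zeros of $\Lambda$. Continuing $\lambda_0$ along $W$ therefore produces $\chi(W)\lambda_\infty$, with $\chi(W)=\pm1$. We define

$$\Phi(\Lambda)=\mathbb E_W\,\chi(W). \tag{7}$$

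### 3.1 An identity on the complex sphere

On the quadric $n\cdot n=1$ in $\mathbb C^3$, write $n=\mathbf p+i\mathbf q$. Then $\mathbf p\cdot\mathbf q=0$ and $|\mathbf p|^2=1+|\mathbf q|^2$. Introduce a vector and a real one-form,

$$\nu=\frac{\mathbf p}{|\mathbf p|^2},\qquad \vartheta=\frac{(\mathbf p\times\mathbf q)\cdot d\mathbf p}{|\mathbf p|^2}.$$

The vector $\nu$ is odd in $n$, has length at most $1$, and equals $n$ when $n$ is real. For $\Omega\in\mathbb C^3$, expanding the cross products gives

$$\vartheta(\Omega\times n)=\nu\cdot\operatorname{Im}\Omega-\operatorname{Im}(\Omega\cdot n). \tag{8}$$

Let $\omega(v,v')=n\cdot(v\times v')$ on tangent vectors, so that $\omega(\Omega\times n,v)=\Omega\cdot v$. Since $\vartheta$ is invariant under real rotations, Cartan's formula and (8) give $d\vartheta(\Omega\times n,v)=\operatorname{Im}(\Omega\cdot v)$ for real $\Omega$.

Thus the kernel of $d\vartheta-\operatorname{Im}\omega$ contains all infinitesimal real rotations. Where $\mathbf q\ne0$, these span three of the four real dimensions. A two-form with such a kernel vanishes, so $d\vartheta=\operatorname{Im}\omega$.

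Now let $n$ and $\Omega$ depend on $w$, with $\partial_tn=\Omega\times n$. Writing $d$ for the differential in $w$, we obtain

$$\partial_t[\vartheta(dn)]=d[\vartheta(\partial_tn)]+\operatorname{Im}(\Omega\cdot dn)=d(\nu\cdot\operatorname{Im}\Omega)-\operatorname{Im}(n\cdot d\Omega).$$

We apply this on the spectral curve

$$\Sigma=\{(w,\lambda):\operatorname{Im}w>0,\ \lambda^2=\Lambda(w)\neq0\},$$

with $n=L(w)/\lambda$ and $\Omega=wh$. By (6),

$$|h|^{-1}\,\mathcal D[\vartheta(dn)]=d\big(\operatorname{Im}w\;m\cdot\nu\big)-\operatorname{Im}\big(m\cdot n\,dw\big). \tag{9}$$

### 3.2 Averaging the identity

Let $Y$ be stationary. Suppose $g$ is a smooth compactly supported function of finitely many values of $\Lambda$, and also of $S$ when $b=0$. Then $\mathcal D(gF)=g\mathcal DF$, and so

$$\mathbb E[Y\mathcal DF\mid\Lambda,e]=0. \tag{10}$$

In particular, $Y$ stays stationary when multiplied by a bounded function of $(\Lambda,e)$.

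Let $\mathbb E_\Lambda$ denote a regular conditional expectation given $\Lambda$. For fixed values of $w$, $\lambda$ and $d\lambda/dw$, the components of $\vartheta(dn)$ are functions of $L(w)$ and $L'(w)$. Replacing $|\mathbf p|^2$ by $(1+|n|^2)/2$ extends them smoothly off the quadric, with polynomial growth. So (10) applies to them.

We use (10) for a countable dense set of the three parameters and extend by dominated convergence. For almost every $\Lambda$, this gives $\mathbb E_\Lambda[Y\,\mathcal D\vartheta(dn)]=0$ at every point of $\Sigma$.

Put $U(w,\lambda)=\mathbb E_\Lambda[Y\,m\cdot\nu]$. Since $|h|^2=\Lambda(\infty)$ is fixed by the conditioning, (9) becomes

$$d(\operatorname{Im}w\;U)=\operatorname{Im}\Big(\mathbb E_\Lambda[Y\,m\cdot L(w)]\,\frac{dw}{\lambda}\Big).$$

The form in brackets is holomorphic, so $\operatorname{Im}w\;U$ is harmonic on $\Sigma$.

The generator of $W$ is $f\mapsto\Delta(\operatorname{Im}w\,f)/(2\operatorname{Im}w)$, and $|U|\le\mathbb E_\Lambda|Y|$. Hence $U$ is a bounded martingale along the lift of $W$ that starts on the branch $\lambda_0$. Its initial value is $\mathbb E_\Lambda[Y\,m\cdot e]$, and its final value is $\chi(W)\,\mathbb E_\Lambda Y$. Therefore

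$$\mathbb E_\Lambda[Y\,m\cdot e]=\Phi\;\mathbb E_\Lambda Y. \tag{11}$$

It remains to treat the part of $m$ perpendicular to $e$. We have $\mathcal DS=b\,\mathbf z\times h$ when $b>0$, and $\mathcal D\xi(1/A)=h\times S$ when $b=0$. In both cases (10) gives $\mathbb E[Y\,m\times e\mid\Lambda,e]=0$. Combining this with (11), applied to each $Ye^\alpha$, proves the following.

**Proposition 2.** *Almost surely $\mathbb E[m\cdot e\mid\Lambda]=\Phi$. For every stationary $Y$,*

$$\mathbb E[Ym]=\mathbb E[Y\,\Phi\,e].$$

## 4. The persisting fraction

We now return to the quantum model. Let $\operatorname{sgn}H$ be the sign of $H$, with $\operatorname{sgn}0=1$. We say that operators $Q_N$, bounded in $\|\cdot\|_2$, have *limit* $Q\in L^2$ if $\operatorname{tr}Q_N\hat F\to\mathbb E[QF]$ for all polynomials $F$.

Limits exist along subsequences. This follows from a diagonal argument, because $C[A_*,1]$ is separable and $\|\hat\xi^\alpha(\varphi)\|_p\le C_p\|\varphi\|_\infty$. They satisfy $\|Q\|_2\le\limsup\|Q_N\|_2$.

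**Lemma 3.** *If $Q_N$ has limit $Q$ and $\|[H,Q_N]\|_2=o(\sqrt N)$, then $\operatorname{tr}(Q_N\operatorname{sgn}H\,\sigma_0^z)\to\mathbb E[Qm^z]$.*

*Proof.* Let $g$ be a polynomial in one variable and $P=g(H^2/N)$. The two identities (2) give

$$N^{-1/2}\operatorname{tr}(Q_NPH\sigma_0^z)=\operatorname{tr}(Q_NP\hat h^z)+o(1)\to\mathbb E[Q\,g(|h|^2)h^z].$$

The spectral distribution of $H^2/N$ converges, with all its moments, to the law of $|h|^2$. Consequently

$$\|\operatorname{sgn}H-N^{-1/2}PH\|_2\to\|1-g(|h|^2)|h|\,\|_2 .$$

The right-hand side can be made arbitrarily small, since odd polynomials are dense among odd functions of $\pm|h|$. The Cauchy-Schwarz inequality completes the proof. ∎

Let $T_N\to T\in(0,\infty]$. Let $X_N$ be the time average of $\sigma_0^z(t)$ with the weight used in $\bar C_N(T_N)$. The Fourier transform of this weight lies in $[0,1]$, and its total variation is $2/T_N$. Therefore

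$$\|X_N\|_2^2\le\operatorname{tr}X_N\sigma_0^z=\bar C_N(T_N),\qquad \|[H,X_N]\|_\infty\le2/T_N .$$

Pass to a subsequence along which $\bar C_N(T_N)\to\bar C$ and $Y_N=X_N\operatorname{sgn}H$ has a limit. Let $Y$ be the real part of that limit. We need three properties of $Y$.

First, Lemma 3 gives

$$\bar C=\mathbb E[Ym^z],\qquad \|Y\|_2^2\le\bar C. \tag{12}$$

Second, $\operatorname{tr}Y_N[H^2,\hat F]=-\operatorname{tr}\big(H[H,Y_N]+[H,Y_N]H\big)\hat F$. With (5), this yields

$$\big|\mathbb E[Y\mathcal DF]\big|\le T^{-1}\big\||h|F\big\|_2 . \tag{13}$$

This inequality extends to all $F$ covered by Lemma 1.

Third, time averaging does not change the overlap with a conserved operator. Thus $\operatorname{tr}Y_N\hat G=\operatorname{tr}(\hat G\operatorname{sgn}H\,\sigma_0^z)$ for the conserved $\hat G$ of section 2.1. By Lemma 3 and density,

$$\mathbb E[YG]=\mathbb E[m^zG]\qquad\text{for all }G=G(\Lambda,S^z)\in L^2. \tag{14}$$

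Suppose now that $T=\infty$. Then $Y$ is stationary by (13). The function $\Phi e^z$ is also stationary, and it depends only on $\Lambda$ and $S^z$. We apply in turn (12), Proposition 2, (14) and Proposition 2 again:

$$\bar C=\mathbb E[Ym^z]=\mathbb E[Y\Phi e^z]=\mathbb E[m^z\Phi e^z]=\mathbb E[(\Phi e^z)^2].$$

This value does not depend on the subsequence. When $b=0$, isotropy replaces $(e^z)^2$ by $1/3$. Finally, $\Phi^2$ is the mean of $\chi(W)\chi(W')$ over two independent excursions, and this product is the monodromy of $\sqrt\Lambda$ around the loop they form. We have proved the first main result.

**Theorem 1.** *For every $\mu$, every $b\ge0$ and every sequence $T_N\to\infty$, including $T_N=\infty$,*

$$\lim_{N\to\infty}\bar C_N(T_N)=c_b\,\mathbb E\,\Phi^2=c_b\,\mathbb E\,(-1)^{\mathcal N},\qquad c_b=\begin{cases}1,&b>0,\\ 1/3,&b=0.\end{cases}$$

*Here $\mathcal N$ is the number of zeros of the random function $\Lambda$ in (3) that are enclosed by two independent Brownian excursions from $0$ to $\infty$. Zeros are counted with multiplicity and winding number.*

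For $T_N=\infty$ we have $\|X_N\|_2^2=\bar C_N$, and the same computation gives

$$\|X_N-\hat G\operatorname{sgn}H\|_2^2\to\mathbb E(\Phi e^z-G)^2$$

for every conserved polynomial $G$. The right-hand side can be made arbitrarily small. In this mean-square sense, an eigenstate of energy $E$ has polarisation $\operatorname{sgn}(E)\,\Phi e^z$, which is read off from its eigenvalues through (4).

## 5. The decay law

We now take $B=0$ and $A_j=e^{-xj/N}$, and we fix $T\in(1,\infty]$. Let $\bar C$ be any limit point of $\bar C_N(T)$, with its function $Y$ from section 4. We want to show that $\bar C=y^{-\gamma+o(1)}$, where

$$y=\min(x,\ln T),\qquad \gamma+2\gamma^2=2,\quad\gamma>0 .$$

Throughout, $\varepsilon>0$ is small and fixed, $y$ is large, $\rho=y^\varepsilon$ and $\ell=(\ln y)^2$. A quantity is *negligible* if it decays faster than every power of $y$, uniformly in $x$ and $T$. The constants $c,C>0$ may depend on $\varepsilon$.

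Write $\xi(\varphi)=x^{-1/2}\int_0^x\varphi(e^{-s})\,dZ_s$, where $Z$ is a standard Brownian motion in $\mathbb R^3$. For real $\zeta$ set

$$V(\zeta)=\sqrt x\,e^{\zeta}L(-e^{-\zeta})=\int_0^x\frac{dZ_s}{1+e^{s-\zeta}} .$$

The lengths $|V(\zeta)|$ are functions of $\Lambda$, and $m$ is the direction of $\int_0^xe^{-s}dZ_s$. For $0\le s\le x$, the Gaussian vector $V(s)-Z_s$ has bounded variance.

Let $\mathcal R$ be the event on which:

- $|Z_s-Z_t|\le\ell(1+|s-t|)^{1/2}$ for all $s,t\in[0,y]$;
- $|V(s)-Z_s|\le\ell$ at the $O(\ln y)$ points used in section 5.1.

Its complement has negligible probability.

Put $\Theta=Z/|Z|$ and $\theta(t,t')=\int_t^{t'}|Z_s|^{-2}ds$. We use two classical facts [18].

**(a)** The process $\Theta$ is a spherical Brownian motion, independent of $|Z|$ and run with the clock $\theta$. Given $|Z|$, the cosine $\Theta_t\cdot\Theta_{t'}$ therefore has mean $e^{-\theta}$ and mean square $\frac13+\frac23e^{-3\theta}$.

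**(b)** For $p>0$, the weight $(|Z_{t'}|/|Z_t|)^{2p}e^{-(p+2p^2)\theta(t,t')}$ turns $|Z|$ on $[t,t']$ into a Bessel process of dimension $3+4p$.

We also need the following estimate. For some $\kappa>0$ and all $0<t<t'$,

$$\mathbb E\exp\Big(-(2-\varepsilon)\int_t^{t'}\frac{ds}{|Z_s|^2+\kappa s}\Big)\le C\,(t/t')^{\gamma-\varepsilon}. \tag{15}$$

To prove it, take $p=\gamma-\varepsilon$, $f=(|Z|^2+\delta s)^p$ and $r=|Z|^2/(|Z|^2+\delta s)$. Then

$$(|Z|^2+\kappa s)\,\frac{(\partial_s+\frac12\Delta)f}{f}\le\big[p(3+\delta)-2p(1-p)r\big]\big(r+\kappa/\delta\big).$$

When $\delta$ and $\kappa/\delta$ are set to zero, the right-hand side increases on $0\le r\le1$ to the value $p+2p^2<2-\varepsilon$. So for small $\delta$ and $\kappa/\delta$, the product of $f$ and the exponential in (15) is a supermartingale. Since $f\ge(\delta t')^p$ at time $t'$, and $\mathbb Ef\le Ct^p$ at time $t$, (15) follows.

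### 5.1 The upper bound

**The flow.** Consider $\partial_\tau L=|h|^{-1}\mathcal DL$ on $\mathcal H$. This flow conserves $|h|$ and obeys $\|L(\tau)\|\le e^{C_x|\tau|}\|L\|$, so it exists for all times. On bounded time intervals its derivative is at most $\exp(C'\|L\|/|h|)$, by Gronwall's inequality.

Lemma 1 therefore applies to evolved test functions, once they are multiplied by a smooth cutoff in $|h|$ with compact support in $(0,\infty)$. In particular, the stationarity of $1$ shows that the flow preserves the Gaussian measure. By (6), the unit vectors $v(\zeta)=V(\zeta)/|V(\zeta)|$ obey

$$\partial_\tau v(\zeta)=-e^{-\zeta}\,m\times v(\zeta). \tag{16}$$

**Successive averages.** Choose $q>1$ such that $\frac13+\frac23e^{-3\theta}\le e^{-(2-\varepsilon)\theta}$ for $0\le\theta\le(\ln q)/\kappa$. Then choose $0<\eta<1$ with $1+24\eta\le q^\varepsilon$.

Let $s_i=\rho q^i$ for $0\le i\le k$, with $k$ maximal such that $s_k\le y/2$. Put

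$$v_i=v(s_i),\qquad v_i'=v(s_i-2\ell),\qquad \tau_i=e^{s_i-\ell}.$$

Let $\mathcal A_i$ denote averaging along the flow over the times $[0,\tau_i]$. Define $m_0=m$ and $m_i=\mathcal A_im_{i-1}$.

Equation (16) has three consequences:

- $v_i$ moves by at most $e^{-\ell}$ during the time $\tau_i$;
- $v_{i-1}$, $v_i$ and $v_i'$ move by $O(e^{-\ell})$ during the time $\tau_1+\dots+\tau_{i-1}$;
- $\mathcal A_i[m\times v_i']=O(e^{-\ell})$, because $m\times v_i'=-e^{s_i-2\ell}\partial_\tau v_i'$.

The averages commute, so the last two facts give $\mathcal A_i[m_{i-1}\times v_i']=O(e^{-\ell})$. With the first fact, we obtain

$$|m_i\times v_i|\le\mathcal A_i\big[|m_{i-1}|\,|v_i-v_i'|\big]+O(e^{-\ell}),$$

$$|m_i\cdot v_i|\le\mathcal A_i\big[|m_{i-1}\cdot v_{i-1}|\,|v_{i-1}\cdot v_i|+|m_{i-1}\times v_{i-1}|\big]+O(e^{-\ell}).$$

Define

$$M_i=|m_i\cdot v_i|+\eta^{-1}|m_i\times v_i|,\qquad a_i=|v_{i-1}\cdot v_i|+\eta+\eta^{-1}|v_i-v_i'|.$$

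Then $|m_i|\le M_i$, $a_i\le C$, and $M_i\le\mathcal A_i[a_iM_{i-1}]+O(e^{-\ell})$.

By the second fact, $a_i$ can be moved inside $\mathcal A_{i-1}\cdots\mathcal A_1$ with an error $O(e^{-\ell})$. Induction gives

$$|m_k|\le\frac2\eta\,\mathcal A_k\cdots\mathcal A_1[a_1\cdots a_k]+C^ke^{-\ell}.$$

The last term is negligible because $k=O(\ln y)$. Jensen's inequality and the invariance of the measure now yield

$$\mathbb E|m_k|^2\le C\,\mathbb E\prod_{i=1}^ka_i^2+\text{negligible}. \tag{17}$$

**Estimating the product.** Call an index $i$ *low* if $|Z_{s_i}|\le\rho^{1/4}$. Given the path up to $s_{i-1}$, this has probability at most $C\rho^{-3/4}$, and the same bound holds for $i=0$. So the probability of having $l$ or more low indices is at most $(Ck\rho^{-3/4})^l$. Since $\prod a_i^2\le C^k$, this event contributes $O(1/y)$ to (17) for a large fixed $l$.

On $\mathcal R$, if neither $i-1$ nor $i$ is low, then $a_i\le|\Theta_{s_{i-1}}\cdot\Theta_{s_i}|+2\eta$ for large $y$. The other factors, at most $2l$ in number, cost a constant.

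Given $|Z|$, these cosines are independent, and each has mean square at least $1/3$. By (a),

$$\mathbb E|m_k|^2\le C(1+24\eta)^k\,\mathbb E\prod_{i=1}^k\Big(\tfrac13+\tfrac23e^{-3\theta(s_{i-1},s_i)}\Big)+O(1/y).$$

Each factor increases if $|Z_s|^2$ is replaced by $|Z_s|^2+\kappa s$ in the clock. The modified clock increments are at most $(\ln q)/\kappa$. The choices of $q$ and $\eta$, together with (15), therefore give

$$\mathbb E|m_k|^2\le y^{-\gamma+O(\varepsilon)} .$$

**Return to the quantum model.** The vector $m_k$ is an average of $m(\tau)$ over a random time $\tau_*\le2\tau_k$. Thus $m_k^z-m^z=\partial_\tau\Psi$, where

$$\Psi=\int_0^\infty\Pr(\tau_*>\tau)\,m^z(\tau)\,d\tau,\qquad|\Psi|\le2\tau_k .$$

Apply (13) to $\Psi/|h|$ times a cutoff in $|h|$, and then remove the cutoff. With (12), this gives

$$\bar C\le\sqrt{\bar C}\,\|m_k\|_2+2\tau_k/T .$$

Since $\tau_k/T\le e^{-y/2}$, we conclude that $\bar C\le y^{-\gamma+O(\varepsilon)}$.

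### 5.2 The lower bound

**An almost conserved vector.** Let $K=V(\zeta)$ with $\zeta=2\ln T$, and let $K=Z_x$ if $T=\infty$. Then $\|K\|_2\le C\sqrt y$. We claim that, for every function $G$ of $\Lambda$ with $|G|\le1$,

$$\mathbb E[YGK^z]=\mathbb E[m^zGK^z]+\text{negligible}. \tag{18}$$

For $T=\infty$ this follows from (14). For finite $T$, let $\varphi=A/(A+T^{-2})$ and represent $K$ by

$$\hat K=\sqrt x\,\big(\hat\xi(\varphi)+N^{-1/2}\vec\sigma_0\big).$$

The total spin is conserved, $i[H,\vec\sigma_j]=2A_j\,\vec\sigma_0\times\vec\sigma_j$, and $A(1-\varphi)=T^{-2}\varphi$. Hence

$$i[H,\hat K]=-2T^{-2}\sqrt x\;\vec\sigma_0\times\hat\xi(\varphi).$$

Any operator $Q$ satisfies $|\operatorname{tr}(X_N-\sigma_0^z)Q|\le T\|[H,Q]\|_2$. Take $Q=\operatorname{sgn}H\,\hat G\hat K^z$, with $G$ a polynomial in $\Lambda$, and apply Lemma 3 to $\hat K^z\hat G^\dagger$. The error in (18) is then at most $CT^{-1}\|G\|_4\|K\|_2$. Density in $L^4$ and $T\ge e^y$ prove the claim.

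**The test function.** Let $t_0=\rho^2$, and let $t_i=t_0+i\rho$ for all $i\ge1$ with $t_i\le y-\rho$. We choose

$$G=\prod_{i\ge1}g(|V(t_i)|),\qquad g(r)=e^{-\rho/r^2}\min\{1,(r/\rho-1)_+\}.$$

The function $g$ is Lipschitz, uniformly in $y$.

Integration by parts expresses $V(t_i)$ as the average of $Z_{t_i+t}$ against the kernel $1/(4\cosh^2(t/2))$, with $Z$ held constant outside $[0,x]$. Define $\tilde V_i$ by restricting this integral to $|t|\le\ell$, and define $\tilde G$ accordingly. Let $\tilde m$ be the direction of $\int_0^{t_0}e^{-s}dZ_s$.

The differences $G-\tilde G$ and $m-\tilde m$ are negligible in $L^2$. So is the difference between $Z_y$ and the conditional mean of $K$ given the path up to time $y$. Therefore

$$\mathbb E[G\,m\cdot K]=\mathbb E[\tilde G\,\tilde m\cdot Z_y]+\text{negligible}.$$

**Averaging over directions.** Condition on $|Z|$ on $[t_0,y]$. Let $f$ be a rotation-invariant functional of the path on an interval $[t,t']$. By symmetry about the axis $\Theta_t$, the mean of $f\,\Theta_{t'}$ given the past is $\Theta_t$ times the mean of $f\,\Theta_t\cdot\Theta_{t'}$.

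Apply this backwards in time to the windows $[t_i-\ell,t_i+\ell]$ and to the gaps between them. Using (a) on the gaps, we get

$$\mathbb E[\tilde G\,\tilde m\cdot Z_y]=\mathbb E\Big[\alpha\,|Z_y|\,\tilde G\,e^{-\theta'}\prod_ic_i\Big]. \tag{19}$$

Here $c_i=\Theta_{t_i-\ell}\cdot\Theta_{t_i+\ell}$, and $\theta'\le\theta:=\theta(t_0,y)$ is the clock accumulated outside the windows. The factor $\alpha$ is the mean of $\tilde m\cdot\Theta_{t_0}$ given $|Z_{t_0}|$.

Given $Z_{t_0}$, the vector $\int_0^{t_0}e^{-s}dZ_s$ is an isotropic Gaussian with mean $(1-e^{-t_0})Z_{t_0}/t_0$ and variance at most $1/2$. Hence $\alpha\ge0$, and $\alpha\ge c/\rho$ when $|Z_{t_0}|\ge4\rho$.

On $\mathcal R\cap\{\tilde G\ne0\}$ we have $|\tilde V_i|\ge\rho$ for all $i$. It follows that $|Z_s|=(1+o(1))|\tilde V_i|$ whenever $s\le y$ and $|s-t_i|\le2\rho$. Consequently

$$\sum_i\frac{\rho}{|\tilde V_i|^2}=(1+o(1))\,\theta+o(1),\qquad 1-c_i\le\frac{C\ell^3}{|\tilde V_i|^2}. \tag{20}$$

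In particular, the integrand of (19) is non-negative on $\mathcal R$.

Let $E$ be the event that $|Z_{t_0}|\ge4\rho$ and $|Z_s|\ge3\rho$ throughout $[t_0,y]$. On $\mathcal R\cap E$ the cutoff in $g$ is inactive. By (20), the integrand of (19) is then at least $c\rho^{-1}|Z_y|e^{-(2+\varepsilon)\theta}$.

Now use (b) with $p+2p^2=2+\varepsilon$, so that $1/2<p\le\gamma+\varepsilon$. Under the weighted law, a path starting from $|Z_{t_0}|\ge4\rho$ avoids the radius $3\rho$ with probability at least $1/4$. Thus $E\cap\{|Z_y|\le C\sqrt y\}$ has probability bounded below when $C$ is large, and

$$\mathbb E\big[|Z_y|e^{-(2+\varepsilon)\theta};E\big]\ge c\,y^{1/2-p}.$$

We have obtained

$$\mathbb E[G\,m\cdot K]\ge y^{1/2-\gamma-O(\varepsilon)}.$$

**The norm of the test function.** By (20), $\tilde G^2\le Ce^{-(2-\varepsilon)\theta}$ on $\mathcal R$. Also $|K|\le\ell\sqrt y$ outside an event of negligible probability. So (15) gives

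$$\|GK\|_2^2\le y^{1-\gamma+O(\varepsilon)} .$$

By (12), (18) and isotropy,

$$\sqrt{\bar C}\,\|GK\|_2\ge\tfrac13\mathbb E[G\,m\cdot K]-\text{negligible}.$$

Therefore $\bar C\ge y^{-\gamma-O(\varepsilon)}$. Since $\varepsilon$ is arbitrary, the second main result is established.

**Theorem 2.** *Let $B=0$, $A_j=e^{-xj/N}$, $T\in(1,\infty]$ and $y=\min(x,\ln T)$. For every $\varepsilon>0$ there is $y_0$ such that, whenever $y\ge y_0$,*

$$y^{-\gamma-\varepsilon}\le\liminf_{N\to\infty}\bar C_N(T)\le\limsup_{N\to\infty}\bar C_N(T)\le y^{-\gamma+\varepsilon},\qquad\gamma=\frac{\sqrt{17}-1}{4}.$$

Taking $T=\infty$ gives the persisting fraction $x^{-\gamma+o(1)}$. Taking $x\ge\ln T$ gives the decay $(\ln T)^{-\gamma+o(1)}$. A decay $O(1/\ln t)$ would make the average $O(1/\ln T)$, which is impossible since $\gamma<1$.

## 6. Known cases

### 6.1 Uniform couplings

For $\mu=\delta_1$, equation (3) reads $L=(wh-b\mathbf z)/(w-1)$. If $b=0$, then $\Lambda$ has no zero in the upper half-plane. So $\Phi=1$, and Theorem 1 gives $1/3$.

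If $b>0$, there is one zero, $w_0=(b/|h|)e^{i\phi}$, where $\phi$ is the angle between $h$ and $\mathbf z$. The function

$$-\frac{\operatorname{Im}\sqrt{(w-w_0)(w-\bar w_0)}}{\operatorname{Im}w}$$

is a bounded martingale along the excursion. With the root positive on the negative axis, it tends to $\cos\phi$ at $0$ and to $1$ at $\infty$. Thus $\Phi=\cos\phi$, and the persisting fraction is $\mathbb E\cos^2\phi$. This is the frozen-field plateau of [5].

### 6.2 Mazur bounds

At $b=0$, Proposition 2 and Theorem 1 can be rewritten as

$$\lim_{N\to\infty}\bar C_N(\infty)=\frac13\sup_{G=G(\Lambda)}\frac{(\mathbb E[G\,m\cdot e])^2}{\mathbb EG^2}.$$

Each $G$ gives a bound of the type studied in [6, 7], so this family of bounds is asymptotically sharp.

The choice $G=|h||S|$ corresponds to the conserved operator $HJ^z$. It gives $\mu_1^2/(3\mu_2+2\mu_1^2)$, where $\mu_k=\int A^kd\mu$. For exponential couplings this behaves as $2/(3x)$. The larger true value comes from the conservation of $|V(\zeta)|$ at all intermediate scales, which is what the test function of section 5.2 exploits.

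## 7. Conclusion

The polarisation that a central spin keeps in a large bath is fixed by the eigenvalues of the RG charges. It depends on them through the zeros of their generating function, by the excursion formula (7), for all coupling distributions and fields. For the two-dimensional Gaussian dot, the same charges slow the logarithmic decay and give it the exponent $(\sqrt{17}-1)/4$.

Our statements concern time averages, and Theorem 2 determines the exponent but not the prefactor. Pointwise asymptotics in time, and the extension to the anisotropic models of [2], are not treated here.
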